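\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R_{\ge0}}
\newcommand{\Agg}{\mathrm{Agg}}
\newcommand{\Frc}{\mathcal F_{\mathrm{rc}}}
\newcommand{\Sys}{\mathcal P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bt}{\mathbf t}
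\newcommand{\bo}{\mathbf o}
\newcommand{\bT}{\mathbf T}

\title{Concentration of aggregate terms\\ and the first-order zero-one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benedikt and Zhukovskii showed that the terms of a real-valued logic with
summation, maximum and minimum concentrate on $G(n,p)$ when $p$ is constant or
an irrational power of $n$. We treat every function $p(n)$ for which
$\min\{p,1-p\}$ avoids certain windows at the rational powers $n^{-a/b}$,
$0<a<b$. For all such $p$, the value of a term is asymptotically determined by
a first-order type of bounded rank. Consequently, the concentration law holds
if and only if the first-order zero-one law does. The result covers every
$p\le n^{-1+o(1)}$, including the connectivity threshold and the open case
$p=c/n$. We allow all connectives that preserve asymptotic equivalence, and we
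prove that no further connective can be added.
\end{abstract}

\section{Introduction}\label{sec:intro}

Non-negative random variables $\xi_n$ \emph{concentrate} if there are
deterministic numbers $\varphi_n$ such that $\xi_n=(1+o(1))\varphi_n$ with high
probability. Subgraph counts and extension counts in the binomial random graph
$G(n,p)$ are the standard examples~\cite{JLR,Sp90}. Benedikt and
Zhukovskii~\cite{BZ} placed such results under one meta-theorem. They
considered terms built from adjacency and equality using sums, maxima and minima
over vertices, together with ``relative Lipschitz'' real functions. They proved
that every closed term concentrates when $p$ is constant, and when
$p=n^{-\alpha}$ with $\alpha\in(0,1)$ irrational.

This language contains first-order (FO) logic, so some term fails to concentrate
whenever the truth of an FO sentence remains random. We show that this is the
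only obstruction, for every $p$ that is not \emph{resonant}. For $p\le1/2$,
resonance means that, along a subsequence, $p=n^{-a/b+o(1)}$ and
$n^ap^b=O(\ln n)$ for some integers $0<a<b$. Our results are as follows.
\begin{itemize}
\item For non-resonant $p$, every closed term is approximated by a deterministic
function of $n$ and of a bounded-rank FO type of the graph
(Theorem~\ref{th:types}).
\item For non-resonant $p$, the concentration law is therefore equivalent to the
FO zero-one law. We also list exactly the non-resonant $p$ for which some term
does not concentrate (Theorem~\ref{th:conc}).
\item For $p=c/n$, a case left open in~\cite{BZ}, all the first-order
fluctuations of a term come from the neighbourhoods of short cycles
(Theorem~\ref{th:linear}).
\item These statements hold for all connectives that preserve asymptotic
equivalence. This class cannot be enlarged (Theorem~\ref{th:max}).
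\item We determine all $p$ for which every term concentrates around its
\emph{expectation} in every $L_s$ (Theorem~\ref{th:mean}).
\end{itemize}
We do not settle the equivalence of the two laws for resonant $p$; see
Section~\ref{sec:discussion}.

The main difficulty lies in the range $p=n^{-1+o(1)}$, $np=O(\ln n)$. Degrees
there are unbounded and far from equal, and a term can be sensitive to
neighbourhoods that occur only once in the graph. An independent copy of the
graph usually does not contain these neighbourhoods. We show that it does contain
many approximate copies of each of them.

\paragraph{Organisation.} Section~\ref{sec:prelims} fixes the language, and
Section~\ref{sec:related} reviews earlier work. Connectives are studied in
Section~\ref{sec:conn}. Section~\ref{sec:main} states the main results and
reduces them to an approximate back-and-forth property. This property is verified
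for dense, sparse and very sparse graphs in
Sections~\ref{sec:dense}--\ref{sec:very}. Section~\ref{sec:comparison} compares
our statements with those of~\cite{BZ}, and Section~\ref{sec:discussion} lists
open questions.

\paragraph{Notation and conventions.} For $x,y\ge0$ we write $x\approx_\eps y$ if
$e^{-\eps}y\le x\le e^{\eps}y$. In particular, $x\approx_\eps0$ only for $x=0$.
Throughout, $G$ and $G'$ are independent samples of $G(n,p)$, and $n$ is
sufficiently large in terms of all fixed parameters. The letters $K$ and $\xi$
stand for large and small positive constants. They do not depend on $n$, and may
change from line to line.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs.} For a vertex set $A$, we write $G[A]$ for the induced
subgraph, $e(A)$ for its number of edges, and $B_r(A)$ for the set of vertices at
distance at most $r$ from $A$. If $y$ is a vertex of a rooted tree $T$, then
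$T_y$ is the subtree formed by $y$ and its descendants.

\paragraph{Probability theory background.} We abbreviate ``with probability
$1-o(1)$'' to w.h.p. Formally, $\xi_n$ concentrates if there are
$\varphi_n\ge0$ such that w.h.p.\ $\xi_n\approx_\eps\varphi_n$, for every
$\eps>0$. If $X,X'\ge0$ are independent and identically distributed with median
$\varphi$, then
\begin{equation}\label{eq:median}
\PP(X\not\approx_\eps\varphi)\le2\,\PP(X\not\approx_\eps X').
\end{equation}
Indeed, $X'$ lies on either side of $\varphi$ (weakly) with probability at least
$1/2$. A concentrated sequence can always be normalised by its medians.

\paragraph{Erd\H os--R\'enyi random graphs.} Put $p_*=\min\{p,1-p\}$ and
$\lambda=np_*$.

\begin{definition}[Resonant and critical probabilities]
The function $p=p(n)$ is \emph{resonant} if there are coprime integers $0<a<b$
such that, along some subsequence,
\[
p_*=n^{-a/b+o(1)}\qquad\text{and}\qquad n^ap_*^b=O(\ln n).
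\]
It is \emph{critical} if, along some subsequence, one of the quantities
\[
\lambda,\qquad n\lambda^ie^{-j\lambda}\quad(i,j\text{ integers},\ 1\le j\le i+1)
\]
has a finite positive limit.
\end{definition}

\paragraph{A real-valued logic with aggregate operators.} We use the language
of~\cite{BZ}. Let $\mathcal F$ be a class of \emph{connectives}
$f:\RR^k\to\RR$. The terms of $\Agg_{\mathcal F}$ are generated from non-negative
constants and the indicators of adjacency $\mathrm E(u,v)$ and of equality $u=v$.
One may apply connectives from $\mathcal F$ and the aggregates $\Sigma_v$,
$\mathrm{Max}_v$, $\mathrm{Min}_v$, where $v$ ranges over all vertices. The
value of a term $\tau$ at a tuple $\overline u$ of $G$ is $\tau^G(\overline u)$.
A closed term, that is, one without free variables, is identified with the random
variable $\tau^G$.

\begin{definition}[Concentration law]
$G(n,p)$ obeys the \emph{concentration law} for $\Agg_{\mathcal F}$ if every
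closed term concentrates, and is either zero w.h.p.\ or positive w.h.p.
\end{definition}

We write $\tp_q(G)$ for the set of FO sentences of quantifier rank at most $q$
that hold in $G$. For fixed $q$ it takes finitely many values, and each value is
defined by a single sentence.

\section{Related work}\label{sec:related}

The FO zero-one law is due to Glebskii et al.~\cite{GKLT} and Fagin~\cite{Fa} for
constant $p$. Shelah and Spencer~\cite{SS} proved it for irrational powers of $n$
and disproved it for $p=n^{-\alpha}$ with rational $\alpha\in(0,1)$.
Lynch~\cite{Ly} proved the convergence law for $p=c/n$. \L uczak and
Spencer~\cite{LS} came close to a full description of the functions $p$ that obey
the zero-one law, and the boundaries in our theorems are the ones that arise in
their work. Convergence laws for a logic with averages and maxima, but without
sums, were obtained by Adam-Day, Benedikt and Larrauri~\cite{ABL} for constant
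$p$ and for $p=c/n$. The closest result to ours is that of~\cite{BZ}.

On the combinatorial side, uniform concentration of extension counts goes back to
Spencer~\cite{Sp90} and was sharpened by \v Sileikis and Warnke~\cite{SW}. For
$1\ll np\ll\ln n$, Ara\'ujo, Griffiths, \v Sileikis and Warnke~\cite{AGSW} found
the asymptotics of the maximum number of rooted copies of a tree, for paths and
for spherically symmetric trees of height two. Their results show that this
maximum is governed by several competing large-deviation mechanisms.

Several of our tools are adapted from earlier work. The comparison of two graphs
in Section~\ref{sec:main} is an approximate, fractional form of Hella's bijective
game~\cite{He}; games for averaging operators appear in~\cite{ABL}. The closures
in Section~\ref{sec:sparse} are those of~\cite{SS,Sp01}, which are also used
in~\cite{BZ}. The distinction between near and far vertices in
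Section~\ref{sec:very} is the usual locality argument, as in~\cite{Ly,LS}. The
principal new ingredient is Lemma~\ref{lem:GW}.

\section{Connective functions}\label{sec:conn}

\begin{definition}[Ratio-continuous functions]
A function $f:\RR^k\to\RR$ is \emph{ratio-continuous} if for every $\eta>0$ there
is $\eps>0$ such that $f(x)\approx_\eta f(y)$ whenever $x_i\approx_\eps y_i$ for
all $i$. Let $\Frc$ be the class of these functions.
\end{definition}

Equivalently, $f$ maps coordinatewise asymptotically equal sequences to
asymptotically equal sequences. The class is closed under composition. It
contains sums, products, maxima, minima, real powers (with $0^b:=0$), and every
function that depends only on which arguments vanish. Hence $\Agg_{\Frc}$
expresses the indicator of every FO formula, as well as the global and local
averages of~\cite{BZ}.

The class also contains the relative Lipschitz functions of~\cite{BZ}. On the
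vectors with a given support, such a function either vanishes or is positive and
satisfies
\[
\frac{|f(x)-f(y)|}{f(x)+f(y)}\le K\,\frac{\|x-y\|}{\|x+y\|}.
\]
The right-hand side is at most $K\eps$ if $x_i\approx_\eps y_i$ for all $i$.

\begin{claim}\label{cl:zero}
For every $\tau\in\Agg_{\Frc}$, the condition $\tau>0$ is FO-definable. Moreover,
there is $K$ such that $\tau\in\{0\}\cup[n^{-K},n^K]$ on all graphs with $n\ge2$
vertices.
\end{claim}

\begin{proof}
Given $f\in\Frc$, take the $\eps$ that corresponds to $\eta=1$. Let $x^0$ be the
$0$--$1$ vector with the same support as $x$. Moving from $x$ to $x^0$ in steps
of ratio at most $e^\eps$ gives $f(x)\approx_t f(x^0)$, where
$t=1+\eps^{-1}\max_{x_i>0}|\ln x_i|$. Both assertions now follow by induction on
$\tau$. For positivity, $\Sigma$ and $\mathrm{Max}$ become $\exists$, and
$\mathrm{Min}$ becomes $\forall$.
\end{proof}

\begin{theorem}[No connective can be added]\label{th:max}
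Let $n^2p(1-p)\to\infty$, and let $f:\RR^k\to\RR$ lie outside $\Frc$. Then some
closed term of $\Agg_{\Frc\cup\{f\}}$ does not concentrate on $G(n,p)$.
\end{theorem}

\begin{proof}
There are $\eta>0$ and vectors $x^j,y^j$ such that $x^j_i\approx_{1/j}y^j_i$ for
all $i$, but $f(x^j)\not\approx_\eta f(y^j)$. We may assume that all these vectors
have the same support $I$. Let $X=1+\Sigma_u\Sigma_v\mathrm E(u,v)$. By the
central limit theorem, there are integers $m_n\ge1$ with $\PP(X\le m_n)\to1/2$.

Choose $n_j$ growing so fast that $n_{j+1}\ge e^2n_j$ and that, for each
$i\in I$, some $1$-Lipschitz function $A_i$ satisfies $A_i(\ln n_j)=\ln x_i^j$
for all $j$. Let $\chi_j:\mathbb R\to[0,1]$ be continuous, equal to $0$ up to
$\ln m_{n_j}$, and equal to $1$ from $\ln(m_{n_j}+1)$ onwards. For $i\in I$ put
\[
a_i(s,t)=A_i(s)+\sum_j\ln\frac{y_i^j}{x_i^j}\cdot\max\{0,1-|s-\ln n_j|\}\cdot\chi_j(t).
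\]
The summands are uniformly continuous, at most one of them is non-zero at any
point, and they tend to zero uniformly. So $a_i$ is uniformly continuous. Hence
$g_i(x,y)=\exp a_i(\ln x,\ln y)$, extended by zero when $xy=0$, lies in $\Frc$.
Put $g_i=0$ for $i\notin I$. Since $n=\Sigma_v1$, the expression
$f(g_1(n,X),\dots,g_k(n,X))$ is a term. For $n=n_j$ it takes each of the values
$f(x^j)$ and $f(y^j)$ with probability $1/2+o(1)$.
\end{proof}

From now on, all terms belong to $\Agg_{\Frc}$.

\section{Concentration and first-order types}\label{sec:main}

\subsection{Main results}

\begin{theorem}[FO types determine terms]\label{th:types}
Let $p$ be non-resonant. For every closed term $\tau$ and every $\eps>0$ there are
an integer $q$ and deterministic maps $\varphi_n$ such that
\[
\liminf_{n\to\infty}\PP\bigl(\tau\approx_\eps\varphi_n(\tp_q(G))\bigr)\ge1-\eps.
\]
\end{theorem}

\begin{theorem}[Concentration]\label{th:conc}
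Let $p$ be non-resonant.
\begin{enumerate}
\item $G(n,p)$ obeys the concentration law for $\Agg_{\Frc}$ if and only if it
obeys the FO zero-one law.
\item All closed terms concentrate if and only if $p$ is not critical.
\end{enumerate}
\end{theorem}

\begin{theorem}[Linear sparse graphs]\label{th:linear}
Let $np\to c\in(0,\infty)$. Let $Z_r$ be the set of vertices on cycles of length
at most $2r+1$, and let $U_r$ be the isomorphism type of $G[B_r(Z_r)]$, a graph of
bounded expected size. For every closed term $\tau$ there are $r$ and
deterministic maps $\varphi_n$ such that w.h.p.\
$\tau\approx_\eps\varphi_n(U_r)$, for every $\eps>0$.
\end{theorem}

\begin{theorem}[Concentration around the mean]\label{th:mean}
For an arbitrary $p=p(n)$, the following are equivalent.
\begin{enumerate}
\item For every closed term $\tau$, either $\tau\to0$ in $L_s$ for all $s>0$, or
$\tau/\EE\tau\to1$ in $L_s$ for all $s>0$.
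\item $p_*=n^{-o(1)}$, or $p=n^{-\omega(1)}$, or $1-p=n^{-\omega(1)}$.
\end{enumerate}
\end{theorem}

\paragraph{Applications.} The maximum number of copies of a rooted graph, over all
placements of the roots, is a closed term. So Theorem~\ref{th:conc} gives the
following.

\begin{corollary}\label{cor:ext}
Let $1\ll np\ll\ln n$, or let $np=c\ln n$ with a positive constant $c\ne1$. For
every rooted graph $H$, the maximum number of $H$-extensions in $G(n,p)$
concentrates.
\end{corollary}

In particular, a normalising sequence of the kind sought in~\cite{AGSW} exists
for every rooted tree. Our proof does not give a formula for it.

\subsection{Proofs of Theorems~\ref{th:types}--\ref{th:linear}}

We do not compute the value of a term. We compare its values on $G$ and $G'$.

\begin{definition}[Extendable systems]
A \emph{system} assigns to each integer $r\ge1$ and each $\eps>0$ a set
$\Sys_{r,\eps}$ of isomorphisms between induced subgraphs of $G$ and of $G'$. The
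empty map is allowed. The sets must shrink as $r$ increases or $\eps$ decreases,
and exchanging $G$ with $G'$ must replace each map by its inverse.

The system is \emph{extendable} if for every $r$ there is $R$ such that, for all
$\eps>0$ and $m$, there is $\delta>0$ for which the following holds w.h.p. For
every $\sigma\in\Sys_{R,\delta}$ with $|\dom\sigma|\le m$ there is a non-negative
matrix $\theta(v,v')$, indexed by $V(G)\times V(G')$, such that
\begin{itemize}
\item its row sums equal $1$ and its column sums are at most $e^\eps$;
\item if $\theta(v,v')>0$, then some $\sigma_1\in\Sys_{r,\eps}$ extends $\sigma$,
maps $v$ to $v'$, and has $|\dom\sigma_1|\le m+R$.
\end{itemize}
\end{definition}

To \emph{spread} a set $A$ over a set $A'$ means to put $\theta(v,v')=1/|A'|$ for
$v\in A$ and $v'\in A'$. This contributes $|A|/|A'|$ to each column in $A'$.

\begin{lemma}[Inductive term comparison]\label{lem:compare}
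Fix an extendable system. For every term $\tau$ there is $r$ such that, for all
$\eta>0$ and $m$, there is $\eps>0$ with the following property. W.h.p.,
\[
\tau^G(\overline u)\approx_\eta\tau^{G'}(\sigma\overline u)
\]
for all $\sigma\in\Sys_{r,\eps}$ with $|\dom\sigma|\le m$ and all tuples
$\overline u$ from $\dom\sigma$.
\end{lemma}

\begin{proposition}[Systems exist]\label{prop:systems}
Let $p$ be non-resonant. Every subsequence has a further subsequence along which
there are an extendable system and graph invariants $U_r$, $r\ge1$, such that:
\begin{itemize}
\item[(S1)] $U_r(G)$ is a tight sequence with values in a countable set, and each
condition $U_r=u$ is expressed by an FO sentence;
\item[(S2)] for all $r,\eps,u$ there is $m$ such that w.h.p., if
$U_r(G)=U_r(G')=u$, then $\Sys_{r,\eps}$ contains a map with domain of size at
most $m$.
\end{itemize}
If $p$ is not critical, the $U_r$ are constant. If $np\to c\in(0,\infty)$, no
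subsequence is needed and $U_r$ is as in Theorem~\ref{th:linear}.
\end{proposition}

We first deduce the theorems from these two statements.

\begin{proof}[Proofs of Theorems~\ref{th:types}--\ref{th:linear}]
Work along a subsequence given by Proposition~\ref{prop:systems}. Take $r$ from
Lemma~\ref{lem:compare}, and write $U=U_r(G)$ and $U'=U_r(G')$. Let
$\varphi_n(u)$ be a median of $\tau$ conditioned on $U=u$. For each fixed $u$ and
$\eps$, inequality~\eqref{eq:median}, (S2) and the lemma give
\[
\PP\bigl(U=u,\ \tau\not\approx_\eps\varphi_n(u)\bigr)^2
\le2\,\PP\bigl(U=U'=u,\ \tau^G\not\approx_\eps\tau^{G'}\bigr)\to0.
\]
By tightness,
\begin{equation}\label{eq:seed}
\text{w.h.p.}\quad\tau\approx_\eps\varphi_n(U),\qquad\text{for every }\eps>0.
\end{equation}
This proves Theorem~\ref{th:linear}. If $p$ is not critical, it shows that every
subsequence has a further subsequence on which $\tau$ concentrates around its
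median. Hence $\tau$ concentrates.

Suppose that Theorem~\ref{th:types} fails for $\tau$ and $\eps$. Then there are
$n_1<n_2<\cdots$ such that, for $n=n_q$, every function of $\tp_q(G)$ fails to
approximate $\tau$ with probability at least $\eps/2$. Pass to a subsequence on
which~\eqref{eq:seed} holds. By (S1), a finite set of values of $U$ carries
probability at least $1-\eps/4$, and these values are recognised by $\tp_q(G)$ for
all large $q$. This contradicts~\eqref{eq:seed}.

If the FO zero-one law holds, then $\tp_q(G)$ takes one value w.h.p., for each $q$.
So Theorem~\ref{th:types} shows that, for every $\eps<1/4$, the term $\tau$ is
$\approx_{2\eps}$ its median with probability at least $1-\eps-o(1)$. Thus $\tau$
concentrates. By Claim~\ref{cl:zero}, it is zero w.h.p.\ or positive w.h.p.
Conversely, the concentration law applied to indicators of sentences is the
zero-one law.

Finally, the critical windows are known FO thresholds~\cite{ER,LS}. Along a
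critical subsequence with $p\le1/2$, the probability of containing the following
configuration stays away from $0$ and $1$:
\begin{itemize}
\item a triangle, if $\lambda$ has a finite positive limit;
\item a tree with $i$ edges, if $\lambda\to0$ and $n\lambda^i$ has such a limit;
\item a path on $j$ vertices whose first vertex has exactly $i-j+1$ further
neighbours and whose other vertices have none, if $\lambda\to\infty$ and
$n\lambda^ie^{-j\lambda}$ has such a limit.
\end{itemize}
The corresponding indicator does not concentrate. For $p>1/2$, take complements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We use induction on $\tau$.

\emph{Atomic cases.} The map $\sigma$ preserves adjacency and equality.

\emph{Function application.} Let $\tau=f(\tau_1,\dots,\tau_k)$. By
ratio-continuity, it suffices to compare the $\tau_i$ with some accuracy
$\eta'>0$. Take the largest $r$ and the smallest $\eps$ that they require.

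\emph{Aggregates.} Let $\tau$ be an aggregate over $v$ of
$\tau_1(\overline u,v)$. Let $r$ serve for $\tau_1$, and let $R$ correspond to $r$
in the definition of extendability. We show that $R$ serves for $\tau$. Choose
$\eps\le\eta/2$ that serves for $\tau_1$ with accuracy $\eta/2$ and size $m+R$, and
take the corresponding $\delta$. W.h.p., for all $\sigma\in\Sys_{R,\delta}$ with
$|\dom\sigma|\le m$ and all $\overline u$ from $\dom\sigma$,
\[
\theta(v,v')>0\quad\Longrightarrow\quad
\tau_1^G(\overline u,v)\approx_{\eta/2}\tau_1^{G'}(\sigma\overline u,v').
\]
For summation, this gives
\[
\sum_v\tau_1^G(\overline u,v)=\sum_{v,v'}\theta(v,v')\tau_1^G(\overline u,v)
\le e^{\eta/2}\sum_{v,v'}\theta(v,v')\tau_1^{G'}(\sigma\overline u,v')
\le e^{\eta}\sum_{v'}\tau_1^{G'}(\sigma\overline u,v').
\]
For $\mathrm{Max}$ and $\mathrm{Min}$, take an extremal $v$ and any $v'$ with
$\theta(v,v')>0$. This gives one of the two required inequalities. In all three
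cases, the other inequality follows by exchanging $G$ and $G'$.
\end{proof}

It remains to prove Proposition~\ref{prop:systems} and Theorem~\ref{th:mean}.
Complementation preserves FO-definability and isomorphisms between induced
subgraphs. So, in the proposition, we may pass to a subsequence on which
$p\le1/2$. We may also assume that $-\ln p/\ln n\to\alpha\in[0,\infty]$, and that
$\lambda$, $\lambda/\ln n$ and all $n\lambda^ie^{-j\lambda}$ converge in
$[0,\infty]$. Section~\ref{sec:dense} treats $\alpha=0$. Section~\ref{sec:very}
treats $\alpha=1$ with $\lambda=O(\ln n)$. Section~\ref{sec:sparse} treats all other
cases.

\section{Dense Erd\H os--R\'enyi graphs}\label{sec:dense}

Let $p_*=n^{-o(1)}$. Let $\Sys_{r,\eps}$ consist of all isomorphisms between
induced subgraphs, and let $U_r$ be constant. For $A\subseteq C$ with $|C|\le m$,
the number of vertices outside $C$ whose neighbourhood in $C$ is $A$ is binomial.
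Its mean is $n^{1-o(1)}$ and depends only on $|A|$ and $|C|$. By the Chernoff bound,
all these numbers are $1+o(1)$ times their means, in both graphs, with probability
$1-n^{-\omega(1)}$.

Given $\sigma:C\to C'$, put $\theta(v,\sigma v)=1$ for $v\in C$. Spread the
vertices outside $C$ with neighbourhood $A$ in $C$ over the vertices outside $C'$
with neighbourhood $\sigma A$ in $C'$. This proves extendability. The empty map
gives (S2).

\begin{proof}[Proof of Theorem~\ref{th:mean}]
Assume the second statement. Then
$\PP(\tau^G\not\approx_\eps\tau^{G'})=n^{-\omega(1)}$ for every $\eps>0$. In the
dense case, this holds because the proof of Lemma~\ref{lem:compare} uses
extendability finitely many times. In the other two cases, $G$ is empty or complete
with probability $1-n^{-\omega(1)}$. Let $\varphi_n$ be a median that is a value of
$\tau$. By~\eqref{eq:median},
$\PP(\tau\not\approx_\eps\varphi_n)=n^{-\omega(1)}$.

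The FO zero-one law holds in all three cases (see~\cite{Sp01} for the dense one).
So, by Claim~\ref{cl:zero}, $\varphi_n$ is eventually zero or eventually at least
$n^{-K}$. In the first case $\EE\tau^s=n^{-\omega(1)}$. In the second,
$\EE|\tau/\varphi_n-1|^s\le(e^\eps-1)^s+n^{-\omega(1)}$ for every $\eps>0$. The first
statement follows.

Now assume the first statement. Suppose that $p=n^{-\alpha+o(1)}$ along a
subsequence, with $0<\alpha<\infty$. Fix integers $t>1+2/\alpha$ and $K>\alpha t^2$,
and consider
\begin{equation}\label{eq:clique}
\tau=\Sigma_{v_1}\cdots\Sigma_{v_K}\mathbf 1[G\text{ contains a clique on $t$ vertices}].
\end{equation}
Along the subsequence, w.h.p.\ $\tau=0$, while $\EE\tau\ge n^Kp^{t^2}\to\infty$.
This is a contradiction. The same argument applies to $1-p$. Hence every
subsequence has a further subsequence in one of the three listed cases. The
sentences ``there is an edge'' and ``there is a non-edge'' distinguish these cases.
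The first statement implies the zero-one law, so only one case occurs.
\end{proof}

\section{Sparse case}\label{sec:sparse}

\subsection{Exponents at most one}

Let $0<\alpha\le1$. Here either $\alpha$ is irrational, or $\alpha=a/b$ in lowest
terms and $n^ap^b/\ln n\to\infty$. In both cases, for fixed integers $v\ge1$ and
$e\ge0$,
\begin{equation}\label{eq:safe}
v-\alpha e\ge0\quad\Longrightarrow\quad n^vp^e/\ln n\to\infty.
\end{equation}
For vertex sets $A\subseteq B$ of a graph, put
$\partial(B/A)=|B\setminus A|-\alpha(e(B)-e(A))$. A graph $H$ is \emph{safe} over
$A\subseteq V(H)$ if $\partial(B/A)\ge0$ whenever $A\subseteq B\subseteq V(H)$. An
\emph{embedding} of $H$ over a placement of $A$ in $G$ is an injection
$V(H)\to V(G)$ that extends the placement and preserves all edges not inside $A$.

\begin{fact}[Spencer~\cite{Sp90}]\label{fact:spencer}
Let $H$ be safe over $A$, with $v$ vertices outside $A$ and $e$ edges not inside
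$A$. Under~\eqref{eq:safe}, w.h.p.\ every placement of $A$ has $(1+o(1))n^vp^e$
embeddings of $H$.
\end{fact}

Theorem~2 of~\cite{Sp90} (see also~\cite[Section~1.1]{SW}) gives this conclusion
whenever the extension is strictly balanced and $n^vp^e/\ln n\to\infty$. Strictly
balanced means that every proper sub-extension has a smaller ratio $e/v$. With no
roots, this case is the usual second moment estimate. For a general safe extension,
repeatedly add an inclusion-minimal set of vertices that maximises the ratio of new
edges to new vertices. Each step is strictly balanced or adds one isolated vertex.
The ratios do not increase, and the first is at most $1/\alpha$. So
\eqref{eq:safe} applies to every step, and the counts multiply.

\begin{definition}[Closed sets]
A vertex set $C$ is \emph{$r$-closed} if $\partial(B/C)\ge0$ for all $B\supseteq C$
with $|B\setminus C|\le r$.
\end{definition}

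Every set $A$ has a smallest $r$-closed superset $\cl_r(A)$. It is obtained by
repeatedly adding to the current set $A$ an inclusion-minimal $X$ with $|X|\le r$
and $\partial(A\cup X/A)<0$. Indeed, such an $X$ lies in every $r$-closed
$B\supseteq A$. Otherwise, minimality would give
$\partial(B\cup X/B)\le\partial\bigl(A\cup X\,/\,A\cup(X\cap B)\bigr)<0$.

Let $\Sys_{r,\eps}$ consist of the isomorphisms between subgraphs induced by
$r$-closed sets, and let $U_r$ be constant. The empty set is $r$-closed w.h.p., by
the first moment method. This gives (S2).

\paragraph{Extendability.} Let $\gamma$ be the least positive value of
$\alpha e-v$ over integers $e\ge0$ and $0\le v\le r$. Note that $\gamma\le\alpha$.
Put $R=1+r(\lfloor1/\gamma\rfloor+1)$. Let $\sigma:C\to C'$ be an isomorphism between
$R$-closed sets of size at most $m$, and identify $C$ with $C'$ through $\sigma$.

For $v\notin C$ we have $\partial(C\cup\{v\}/C)\le1$. Each step in the construction
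of $\cl_r(C\cup\{v\})$ adds at most $r$ vertices and lowers $\partial(\cdot/C)$ by
at least $\gamma$. Since $C$ is $R$-closed, there are at most
$\lfloor1/\gamma\rfloor$ steps. So the closure has at most $R-r$ vertices outside
$C$, and it is safe over $C$. The \emph{type} of $v$ is the isomorphism type over
$C$ of the graph induced by this closure, with $v$ marked.

Fix a type $(H,x)$ that occurs in $G$. We count its vertices in either graph. Call
an embedding of $H$ over $C$ \emph{good} if it is induced and its image is
$r$-closed. Good embeddings are exactly the isomorphisms over $C$ from $(H,x)$ to
the marked closures of vertices of this type. So each such vertex arises from the
same number of good embeddings, namely the number of automorphisms of $H$ that fix
$C\cup\{x\}$ pointwise.

The image of any other embedding lies in a set $B\supseteq C$ with
\[
|B\setminus C|\le R,\qquad\partial(B/C)\le\partial(V(H)/C)-\gamma.
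\]
This set is safe over $C$, because $C$ is $R$-closed. By Fact~\ref{fact:spencer},
there are at most $n^{\partial(V(H)/C)-\gamma+o(1)}$ such sets, and each contains
the images of $O(1)$ embeddings. By the same fact, the total number of embeddings
of $H$ is $n^{\partial(V(H)/C)+o(1)}$ and is asymptotically the same in both graphs.
Hence almost all embeddings are good, and each type has asymptotically equally many
vertices in $G$ and $G'$. Only boundedly many instances of
Fact~\ref{fact:spencer} were used, so w.h.p.\ this holds for all $\sigma$ at once.

Put $\theta(v,\sigma v)=1$ on $C$, and spread the vertices of each type over the
vertices of that type in $G'$. The isomorphism between the two closures is the
required $\sigma_1$.

\subsection{Exponents greater than one}

Let $\alpha>1$, and let $k\ge0$ be the largest integer with
$\lim n\lambda^k>0$. We use the following classical facts~\cite{ER,JLR}. W.h.p.\
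every component of $G$ is a tree with at most $k$ edges. If
$n\lambda^i\to\infty$, then the number of components isomorphic to a given tree
with $i$ edges concentrates and tends to infinity.

If $\lim n\lambda^k<\infty$, let $Z$ be the union of the components with $k$ edges,
which has bounded expected size. Otherwise let $Z=\varnothing$. Define $Z'$ in $G'$
likewise. Let $U_r$ be the isomorphism type of $G[Z]$. Let $\Sys_{r,\eps}$ consist of
the isomorphisms between unions of components that contain $Z$ and $Z'$
respectively. Then (S1) and (S2) are immediate. For extendability, put
$\theta(v,\sigma v)=1$ on $\dom\sigma$. Classify the other vertices of both graphs by
the rooted isomorphism type of their component, and spread each class over the
corresponding class.

\section{Very sparse case}\label{sec:very}

Throughout this section, $\lambda=np$ satisfies $n^{-o(1)}\le\lambda=O(\ln n)$, and
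$\lambda$ is bounded or tends to infinity. Put $h=1+|\ln\lambda|$. Let $\bT_r$ be
the Galton--Watson tree with Poisson$(\lambda)$ offspring, truncated at depth $r$.

\paragraph{Proof strategy.} Almost all balls in $G$ are trees, so we need to match
each such ball with many similar balls in $G'$. Suppose that a vertex has a large
and atypical number of children of some kind. Moving this number slightly towards
its mean hardly changes the tree, but makes it much more likely.
Lemma~\ref{lem:GW} performs all these moves at once, and shows that the reciprocals
of the gains in probability are summable. This permits a union bound over all rare
trees. The remaining trees are handled by the second moment method.

\subsection{Similar trees}

\begin{definition}[Similarity]
For finite rooted trees, $T\approx_\eps T'$ means that the children of the two roots
can be partitioned into non-empty blocks $A_1,\dots,A_l$ and $A'_1,\dots,A'_l$
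($l\ge0$) such that $|A_i|\approx_\eps|A'_i|$, and $T_y\approx_\eps T'_{y'}$ for all
$y\in A_i$ and $y'\in A_i'$.
\end{definition}

Similarity is preserved by truncating both trees at the same depth. If
$\eps\le1/4$, then deleting the branches of some $y\in A_i$ and $y'\in A'_i$ leaves
trees that are $\approx_{2\eps}$. Indeed, for integers $a<b\le e^\eps a$ we have
$a\ge2$ and $(b-1)/(a-1)\le(b/a)^2$.

A tree of depth $r$ is \emph{$\eps$-regular} if each vertex at depth less than $r$
has $\approx_\eps\lambda$ children. Any two such trees are $\approx_{2\eps}$.

\begin{lemma}[Rare trees have likely approximations]\label{lem:GW}
Fix $r\ge0$ and $0<\eps<1$. There are a map $\kappa$ and a partial map $\kappa^+$
from the rooted trees of depth at most $r$ onto a countable set of
\emph{classes}, both depending on $n$, with the following properties. Put
\[
\pi(\bc)=\PP(\kappa(\bT_r)=\bc),\quad
\pi^+(\bc)=\PP(\kappa^+(\bT_r)=\bc),\quad
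\rho=\frac{\pi}{\pi^+},\quad
w=\max\Bigl\{0,\frac1h\ln\frac1\rho\Bigr\}.
\]
\begin{enumerate}
\item[(1)] If $\kappa(T)=\kappa(T')$ or $\kappa(T)=\kappa^+(T')$, then
$T\approx_\eps T'$.
\item[(2)] $\rho(\bc)\le K$ for all $\bc$, and
$\sum_{\bc}\rho(\bc)^{\gamma/h}=O(1)$ for every fixed $\gamma>0$.
\item[(3)] $\ln(1/\pi(\bc))\le(\lambda+h)(2+w(\bc))^K$ for all $\bc$.
\item[(4)] Let $\lambda\to\infty$. For every $W$ there is $D$ such that the
following holds whenever $w(\kappa(T))\le W$. Apart from at most $D$ vertices with at
most $D$ children each, all vertices of $T$ at depth less than $r$ have
$\approx_\eps\lambda$ children.
\item[(5)] Let $\lambda\to\infty$. There is a class $\bo$ with
$\pi(\bo),\pi^+(\bo)\ge1-e^{-\xi\lambda}$ such that every $T$ with $\kappa(T)=\bo$ is
$\eps$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\zeta=\eps/4$ and fix an integer $M\ge10/\zeta$.

\paragraph{Cells.} A \emph{cell system} is a partition of $\mathbb Z_{\ge0}$ into
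intervals $I$, called cells, together with pairwise disjoint non-empty
\emph{targets} $I^+\subseteq\mathbb Z_{\ge0}$. In the \emph{trivial} system, all cells
are singletons and $I^+=I$. Let $z=M$ or, if $\lambda\to\infty$, let $z=\lambda$. Put
$x_k=ze^{k\zeta}$. The system with \emph{centre} $z$ has the following cells:
\begin{itemize}
\item the \emph{outer} cells $[x_k,x_{k+1})$ for $k\ge2$, with targets
$\{\lceil x_{k-1}\rceil\}$;
\item if $z=\lambda$, also the outer cells $(x_{k-1},x_k]$ for $k\le-2$ with
$x_{k-1}\ge M$, with targets $\{\lfloor x_{k+1}\rfloor\}$;
\item the \emph{central} cell, which is $[M,x_2)$ with target $\{M\}$ if $z=M$, and
$(x_{-2},x_2)$ with target $(x_{-1},x_1)$ if $z=\lambda$;
\item the remaining integers, all at most $2M$, as singletons with $I^+=I$.
\end{itemize}
Any two elements of $I\cup I^+$ are $\approx_\eps$. Let $I$ be an outer cell with
least element $N$ and target $\{N^+\}$. Then $|I|\le N$ and $N/2\le N^+\le2N$.
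Moreover, $N^+$ lies between $I$ and $z$, at distance at least $\zeta N/4$ from $I$,
and $|\ln(N^+/z)|\ge\zeta$.

\paragraph{Construction.} We use induction on $r$. For $r=0$ there is one class.
Suppose that the classes $\bt$ for depth $r$ have been constructed. Call $\bt$
\emph{heavy} if $w(\bt)\ge1$, and \emph{light} otherwise. By (2) there are $O(1)$
light classes. If $\lambda\to\infty$, then $\bo$ is light. Give each heavy class the
trivial system, the class $\bo$ the system with centre $\lambda$, and every other
light class the system with centre $M$.

A class $\bc$ for depth $r+1$ assigns to every $\bt$ a cell $\bc(\bt)$ of its system,
with $\bc(\bt)=\{0\}$ for all but finitely many $\bt$. Let $y$ range over the children
of the root of $T$. Put $\kappa(T)=\bc$ if, for every $\bt$, the number of $y$ with
$\kappa(T_y)=\bt$ lies in $\bc(\bt)$. Put $\kappa^+(T)=\bc$ if all $\kappa^+(T_y)$ are
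defined and, for every $\bt$, the number of $y$ with $\kappa^+(T_y)=\bt$ lies in
$\bc(\bt)^+$. The targets are disjoint, so $\kappa^+$ is well defined.

Grouping the children by class proves (1). The new class $\bo$ assigns the central
cell to the old $\bo$, and $\{0\}$ to all other classes. The Chernoff bound then
gives (5).

Write $S(\mu,I)=\sum_{l\in I}\mu^l/l!$. The numbers of children in different classes
are independent Poisson variables. Therefore
\[
\pi(\bc)=e^{-\lambda}\prod_{\bt}S\bigl(\lambda\pi(\bt),\bc(\bt)\bigr),\qquad
\pi^+(\bc)=e^{-\lambda}\prod_{\bt}S\bigl(\lambda\pi^+(\bt),\bc(\bt)^+\bigr),
\]
and so
\begin{equation}\label{eq:product}
\rho(\bc)=\prod_{\bt}Q_{\bt}(\bc(\bt)),\qquad\text{where}\quad
Q_{\bt}(I)=\frac{S(\lambda\pi(\bt),I)}{S(\lambda\pi^+(\bt),I^+)}.
\end{equation}

\paragraph{The factors.} For heavy $\bt$ we have $Q_{\bt}(\{N\})=\rho(\bt)^N$. We
claim that for light $\bt$ and a cell $I$ with least element $N$,
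\begin{equation}\label{eq:factor}
Q_{\bt}(I)\le K,\qquad\text{and}\qquad
Q_{\bt}(I)\le Ke^{-\xi h\sqrt N}\quad\text{if $I$ is outer}.
\end{equation}
Write $\mu=\lambda\pi(\bt)$ and $\mu^+=\lambda\pi^+(\bt)$.

First let $\bt$ have centre $M$. Then $\mu\le Ke^{-h}$. For bounded $\lambda$ this
follows from $\mu\le\lambda$, and for $\lambda\to\infty$ from (5). Also
$\mu^+\ge\mu/K$ by (2), and the target is a single integer $N^+\le N$. Since
$S(\mu,I)\le e^\mu\mu^N/N!$, we get
\[
Q_{\bt}(I)\le e^\mu K^N\mu^{N-N^+}\,N^+!/N!.
\]
If $I$ is not outer, then $N^+=N\le M$ and this is bounded. If $I$ is outer, it is
at most
\[
K^N(K/N)^{N-N^+}e^{-h(N-N^+)}\le Ke^{-\xi hN},
\]
because $N^+\ge N/2$ and $N-N^+\ge\zeta N/4$.

Now let $\bt=\bo$. Both $\mu$ and $\mu^+$ equal $\lambda(1-O(e^{-\xi\lambda}))$. So
$Q_{\bo}(I)=1+o(1)$ for the singletons. The same holds for the central cell, where
both sums are $(1+o(1))e^\lambda$. Let $I$ be outer. Each unit step of $l$ from $I$
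towards $N^+$ multiplies $\mu^l/l!$ by at least $b=e^{\zeta/2}$. If
$N\le\sqrt\lambda$, we may even take $b=\sqrt\lambda/3$. Hence
\[
Q_{\bo}(I)\le N\,b^{-\zeta N/4}(\mu/\mu^+)^{N^+}\le N\,b^{-\zeta N/8}.
\]
For $N\le\sqrt\lambda$ this is at most $Ke^{-\xi hN}$. For $N>\sqrt\lambda$ it is at
most $Ke^{-\xi N}$, and $\sqrt N\ge h$. This proves~\eqref{eq:factor}.

\paragraph{Proof of (2).} In~\eqref{eq:product}, only the $O(1)$ light factors can
exceed $1$, and they are bounded. So $\rho(\bc)\le K$. Moreover,
\[
\sum_{\bc}\rho(\bc)^{\gamma/h}=\prod_{\bt}\sum_IQ_{\bt}(I)^{\gamma/h}.
\]
Each light factor on the right is $O(1)$ by~\eqref{eq:factor}, since its system has
$O(1)$ cells that are not outer. For heavy $\bt$, the number
$x=\rho(\bt)^{\gamma/h}$ is at most $e^{-\gamma}$, and the factor is
$1/(1-x)\le\exp(x/(1-e^{-\gamma}))$. The product of the heavy factors is therefore
$O(1)$, by (2) for depth $r$.

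\paragraph{Proof of (3) and (4).} Write $w=w(\bc)$ and $N_{\bt}=\min\bc(\bt)$. Every
subproduct of~\eqref{eq:product} is at least $\rho(\bc)/K\ge e^{-hw}/K$. Hence
\[
\sum_{\bt\text{ heavy}}N_{\bt}\,w(\bt)\le w+K,\qquad\text{and}\qquad
\xi\sqrt{N_{\bt}}\le w+K\quad\text{if $\bc(\bt)$ is outer}.
\]
Let $\kappa(T)=\bc$. It follows that every child of the root has a class $\bt$ with
$w(\bt)\le w+K$. It also follows that the root has at most $K(1+w)^2$ children, not
counting those of class $\bo$ when $\bc(\bo)$ is central.

Now (4) follows by induction. If $\bc(\bo)$ is central, the root has
$\approx_{\eps/2}\lambda$ children of class $\bo$ and boundedly many others.
Otherwise it has boundedly many children in total. The branches of class $\bo$ are
$\eps$-regular, and the induction hypothesis applies to the boundedly many other
branches.

For (3), note that $S(\lambda\pi(\bo),I)\ge1$ for the central cell. For every other
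factor with $N_{\bt}\ge1$, use $S(\mu,I)\ge(\mu/N)^N$. Thus
\[
\ln\frac1{\pi(\bc)}\le\lambda+\sum N_{\bt}\Bigl(\ln N_{\bt}+h+\ln\frac1{\pi(\bt)}\Bigr),
\]
where the sum is over these other factors. Here $\sum N_{\bt}\le K(1+w)^2$, and
$\ln(1/\pi(\bt))\le(\lambda+h)(2+w+K)^K$ by induction. This gives (3), with a larger
$K$.
\end{proof}

\subsection{The system and its invariants}

A vertex set $C$ is \emph{$r$-separated} if deleting the edges inside $C$ from
$G[B_r(C)]$ leaves a forest with exactly one vertex of $C$ in each component. Write
$T_r(x,C)$ for the component of $x\in C$, rooted at $x$. An \emph{$(i,j)$-tree} is a
subtree of $G$ with $i$ edges and $j$ marked vertices, which contains every edge of $G$
at a marked vertex.

We use the following first moment estimates. A fixed connected graph with $v$ vertices
and $e$ edges has $O(n^{v-e}\lambda^e)$ copies in expectation. So w.h.p.\ no ball of
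bounded radius contains two cycles. Let $\lambda\to\infty$. Requiring a specified vertex
of the copy to have bounded degree in $G$ multiplies the estimate by
$\lambda^{O(1)}e^{-\lambda}$. Requiring it to have no further neighbours multiplies the
estimate by $O(e^{-\lambda})$. Requiring its degree to be $\not\approx_\eps\lambda$
multiplies the estimate by $O(e^{-\xi\lambda})$. These factors multiply over distinct
vertices. In particular, the expected number of $(i,j)$-trees is
$O(n\lambda^ie^{-j\lambda})$. Also, w.h.p.\ every vertex within bounded distance of a
cycle of bounded length has degree $(1+o(1))\lambda$.

Define $Z_r\subseteq V(G)$ and $U_r$ as follows, and $Z_r'\subseteq V(G')$ likewise.
\begin{itemize}
\item[(a)] If $\lambda\to c\in(0,\infty)$, then $Z_r$ and $U_r$ are as in
Theorem~\ref{th:linear}.
\item[(b)] Suppose that $\lambda\to\infty$ and $n\lambda^ie^{-j\lambda}$ has a finite
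positive limit for some $1\le j\le i+1$. This pair $(i,j)$ is unique. Then $Z_r$ is the
set of vertices of all $(i,j)$-trees. The invariant $U_r$ is the isomorphism type of
$G[Z_r]$ together with the set of its vertices that have no neighbour outside $Z_r$.
\item[(c)] Otherwise, $Z_r=\varnothing$ and $U_r$ is constant.
\end{itemize}
Let $\Sys_{r,\eps}$ consist of the isomorphisms $\sigma:G[C]\to G'[C']$ such that
$C\supseteq Z_r$ and $C'\supseteq Z'_r$ are $r$-separated and
\[
T_r(x,C)\approx_\eps T_r(\sigma x,C')\qquad\text{for all }x\in C.
\]

In each case $U_r$ describes an FO-definable set of bounded expected size, which gives
(S1). We check (S2). It is trivial in case (c). In case (a), w.h.p.\ $Z_r$ is
$r$-separated. An isomorphism $G[B_r(Z_r)]\to G'[B_r(Z'_r)]$ then restricts to the
required map.

In case (b), the first moment estimates give the following w.h.p. There is no
$(i',j)$-tree with $i'<i$. A ball of bounded radius around an $(i,j)$-tree contains no
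cycle, and all its vertices other than the $j$ marked ones have degree
$(1+o(1))\lambda$. Consider two $(i,j)$-trees at bounded distance. They have the same
marked vertices. Both equal the smallest subtree containing these vertices and their
neighbours, since that subtree cannot have fewer than $i$ edges. So distinct
$(i,j)$-trees are far apart, and $Z_r$ is $r$-separated. The tree $T_r(x,Z_r)$ is a
single vertex for marked $x$, and is $(\eps/2)$-regular otherwise. Hence an isomorphism
witnessing $U_r(G)=U_r(G')$ lies in $\Sys_{r,\eps}$.

\subsection{Extendability}

Fix $r$, $m$ and $\eps\in(0,1)$. A vertex is \emph{far} from a set if its distance from
that set exceeds $3r+1$. It is a \emph{tree vertex} if its ball of radius $r$ induces a
tree. We denote this tree, rooted at $v$, by $T(v)$.

\begin{lemma}[Matching far tree vertices]\label{lem:far}
W.h.p.\ the following holds for all $C\supseteq Z_r$ and $C'\supseteq Z'_r$ of size at
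most $m$. There is a non-negative matrix $\theta$, with rows indexed by the tree
vertices of $G$ far from $C$ and columns by the tree vertices of $G'$ far from $C'$,
such that its row sums equal $1$, its column sums are at most $e^\eps$, and
$T(v)\approx_\eps T(v')$ whenever $\theta(v,v')>0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:GW} with $\eps_0=\eps/4$ in place of $\eps$. Let
$L=(\ln n)^{K_0}$, where $K_0$ is large in terms of $r$.

\paragraph{Moments.} Call a graph \emph{small} if its degrees are at most
$(\ln n)^2$. Each of $G$, $G'$ and $\bT_r$ is small with probability
$1-n^{-\omega(1)}$. In a small graph, at most $L$ vertices are not far from a given set
of size at most $m$.

Let $T$ be a small rooted tree with $t$ vertices, of which $t_0$ are at depth less than
$r$, and with $a$ automorphisms. Then
\[
\PP(T(v)\cong T)=\frac{(n-1)!}{(n-t)!}\cdot\frac{p^{t-1}(1-p)^{t_0n+O(t^2)}}a,\qquad
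\PP(\bT_r\cong T)=\frac{\lambda^{t-1}e^{-t_0\lambda}}a.
\]
The ratio of these probabilities is $1+O(L/n)$. The same count applies to two given
vertices. The probability that their balls are disjoint and isomorphic to prescribed
small trees is at most $1+O(L/n)$ times the product of the two probabilities.

For a set $\mathcal A$ of trees, put $\mu=n\PP(\bT_r\in\mathcal A)$. Let $N$ count the
tree vertices $v$ for which $T(v)$ is small and belongs to $\mathcal A$. Let $Y$ count
the ordered pairs of such vertices, possibly equal, at distance at most $6r+2$. Then
$\EE N\le2\mu$. Uniformly over $\mathcal A$ with $\mu\ge1$, we also have
\begin{equation}\label{eq:moments}
\EE N=(1+o(1))\mu,\qquad\Var N\le\EE Y+O(L\mu^2/n),\qquad\EE Y=O(L\mu).
\end{equation}
In particular, $\Var N=O(L\mu)$.

\paragraph{Rare classes.} Call a class $\bc$ \emph{rare} if $\rho(\bc)\le L^{-4}$. By
Lemma~\ref{lem:GW}(2),
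\[
\sum_{\bc\text{ rare}}\rho(\bc)\le L^{-2}\sum_{\bc\text{ rare}}\rho(\bc)^{1/(2h)}=O(L^{-2}).
\]
Let $N_{\bc}$ be the count $N$ in $G$ for $\mathcal A=\kappa^{-1}(\bc)$. Let
$N^+_{\bc}$ be the count in $G'$ for $\mathcal A=(\kappa^+)^{-1}(\bc)$. Put
$\nu=n\pi^+(\bc)$, so that $\EE N_{\bc}\le2\rho(\bc)\nu$. We claim that
\begin{equation}\label{eq:rare}
\PP\bigl(N_{\bc}>0\text{ and }N^+_{\bc}<N_{\bc}/\eps_0+L\bigr)=O(L\rho(\bc)).
\end{equation}
If $\nu\le4L$, this is Markov's inequality. If $\nu>4L$, the event implies that
$N_{\bc}>\eps_0\nu/4$, or that both $N_{\bc}>0$ and $N^+_{\bc}<\nu/2$. The first
possibility has probability $O(\rho(\bc))$. The graphs $G$ and $G'$ are independent, so
by Chebyshev's inequality the second has probability at most
$2\rho(\bc)\nu\cdot O(L/\nu)$. This proves~\eqref{eq:rare}.

By the union bound, w.h.p.\ the event in~\eqref{eq:rare} occurs for no rare class. We can
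then spread the far vertices of each rare class $\bc$ over the far vertices $v'$ with
$\kappa^+(T(v'))=\bc$. The target sets of different classes are disjoint. So this adds at
most $\eps_0$ to any column.

It now suffices to match the other vertices with column sums $1+o(1)$. Every class that is
not rare satisfies
\begin{equation}\label{eq:w}
w(\bc)\le4K_0(\ln\ln n)/h.
\end{equation}

\paragraph{Other classes, $\lambda=o(\ln n)$.} If $h\ge\frac12\ln\ln n$, then
\eqref{eq:w} and Lemma~\ref{lem:GW}(3) give $\ln(1/\pi(\bc))=O(\lambda+h)$. Otherwise
$\lambda\le\sqrt{\ln n}$, and they give
$\ln(1/\pi(\bc))\le\sqrt{\ln n}\,(\ln\ln n)^{O(1)}$. In both cases
$\pi(\bc)=n^{-o(1)}$. By Lemma~\ref{lem:GW}(2), only $O(L^4)$ classes are not rare. So,
by~\eqref{eq:moments}, w.h.p.\ each of them has $(1+o(1))n\pi(\bc)$ vertices in both
graphs. Discarding $L$ vertices does not affect this estimate. Spread the far vertices of
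each such class over the far vertices of the same class in $G'$.

\paragraph{Other classes, $\lambda=\Theta(\ln n)$.} Now~\eqref{eq:w} bounds $w(\bc)$ by a
constant. Take $D$ from Lemma~\ref{lem:GW}(4). Call a vertex of a tree \emph{low} if it is
at depth less than $r$ and has at most $D$ children. Call the tree \emph{tame} if it has at
most $D$ low vertices and all its other vertices at depth less than $r$ have
$\approx_{\eps_0}\lambda$ children. Every tree whose class is not rare is tame. We match
all vertices with tame trees here, and use the rare-class matching only for the rest.

The \emph{pattern} of a tame tree is the subtree spanned by the root and the low vertices,
with each low vertex labelled by its number of children. There are $O(1)$ patterns. Two
tame trees with the same pattern are $\approx_{3\eps_0}$. To see this, at each vertex of the
pattern put the children in the pattern into singleton blocks, and all other children into
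one block. The branches in that last block are $\eps_0$-regular.

Fix a pattern, and let $\mathcal A$ be the set of tame trees with this pattern. We show that
w.h.p.\ one of the following holds:
\begin{itemize}
\item no tree vertex $v$ far from $Z_r$ has $T(v)\in\mathcal A$; or
\item in both graphs $N=(1+o(1))\mu$ and $Y=o(\mu^2)$.
\end{itemize}
In the second case, every ball of radius $3r+1$ contains $o(\mu)$ of the counted vertices.
So we can spread the far vertices of this pattern over those of $G'$, with column sums
$1+o(1)$. This will finish the proof.

If there are no low vertices, then $\mu=(1-o(1))n$ and~\eqref{eq:moments} gives the second
case. Suppose that there are $j\ge1$ low vertices. The \emph{core} is the smallest subtree
containing them and their neighbours. Let it have $i$ edges, and let the root be at distance
$d$ from it. Put $\Lambda=n\lambda^ie^{-j\lambda}$. In $\bT_r$, each edge of the core or of
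the path to the root contributes a factor $\Theta(\lambda)$, and each low vertex contributes
$e^{-\lambda}$. The other branches are regular, and suitably numerous, with probability
$1-o(1)$. Hence
\[
\mu=\Theta(\Lambda\lambda^d).
\]
The core of a vertex of $G$ is an $(i,j)$-tree. If $\Lambda\to0$, w.h.p.\ there are no such
trees. If $\Lambda$ has a finite positive limit, they all lie in $Z_r$. Both possibilities
give the first case.

Let $\Lambda\to\infty$. We estimate $\EE Y$. The maximum degree is $O(\lambda)$ with
probability $1-O(n^{-3})$, and then each core is at distance $d$ from $O(\lambda^d)$
vertices. So the pairs with the same core contribute $O(\lambda^d\mu)$. For a pair with
different cores, either the low vertices differ or the union of the cores contains a cycle.
Thus, within bounded distance of the pair, there are either $j+1$ vertices of bounded
degree, or $j$ such vertices and a cycle of bounded length. These pairs contribute at most
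\[
\lambda^{O(1)}\bigl(ne^{-(j+1)\lambda}+e^{-j\lambda}\bigr)=o(\Lambda).
\]
Altogether, $\EE Y=O(\mu^2/\Lambda)=o(\mu^2)$. Now~\eqref{eq:moments}, with the inequalities
of Chebyshev and Markov, gives the second case.
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:systems}]
Put $R=4r+1$ and $\delta=\eps/R$. Let $\sigma:C\to C'$ belong to $\Sys_{R,\delta}$, with
$|C|\le m$. We define $\theta$ on three groups of rows, which use disjoint groups of columns.

\paragraph{Near vertices.} Let $v$ be at distance $d\le3r+1$ from $C$. It is reached by a
path $x=y_0,\dots,y_d=v$ in some $T_R(x,C)$. We construct a random path
$\sigma x=y'_0,\dots,y'_d$ in $T_R(\sigma x,C')$. At step $k$, the subtrees at $y_k$ and
$y'_k$ are $\approx_\delta$. Using a witnessing partition fixed in advance for this pair,
choose $y'_{k+1}$ uniformly from the block that corresponds to the block of $y_{k+1}$. Put
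$\theta(v,v')=\PP(y'_d=v')$.

Row sums equal $1$. Corresponding blocks have sizes within a factor $e^\delta$, so summing
one level at a time bounds the column sums by $e^{d\delta}\le e^\eps$. Extend $\sigma$ by
$y_k\mapsto y'_k$ for all $k$. The enlarged sets are $r$-separated, because $d+r\le R$. Their
trees arise from $\delta$-similar trees by deleting at most one pair of corresponding branches
at the root, and then truncating. So they are $\approx_{2\delta}$, and the extended map lies
in $\Sys_{r,\eps}$.

\paragraph{Far tree vertices.} Use Lemma~\ref{lem:far}, and extend $\sigma$ by $v\mapsto v'$.
The sets $B_r(C)$ and $B_r(v)$ are disjoint and have no edges between them, and likewise in
$G'$. So the extended map lies in $\Sys_{r,\eps}$.

\paragraph{Other far vertices.} If $v$ is not a tree vertex, then $B_r(v)$ contains a cycle of
length at most $2r+1$. If $\lambda\to0$, w.h.p.\ there are no such cycles. If
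$\lambda\to c\in(0,\infty)$, they all lie in $Z_r\subseteq C$, so $v$ is not far.

Let $\lambda\to\infty$. The cycle in $B_r(v)$ is unique. Let $\ell$ be its length and $d$ its
distance from $v$, so that $d+\lfloor\ell/2\rfloor\le r$. W.h.p.\ each graph has
$(1+o(1))\lambda^\ell/(2\ell)$ cycles of length $\ell$, by the second moment
method~\cite[Chapter~3]{JLR}. Each of them has $(1+o(1))\ell\lambda^d$ vertices at distance
$d$. At most $m$ of these cycles lie within bounded distance of $C$, and likewise for $C'$. So
the numbers of far vertices with given $(\ell,d)$ are asymptotically equal in the two graphs.
Spread the one set over the other.

Let $J\subseteq B_r(v)$ consist of the cycle and the shortest path from $v$ to it, and define
$J'$ from $v'$ likewise. Extend $\sigma$ by an isomorphism $J\to J'$ that maps $v$ to $v'$.
The ball $B_{2r}(v)$ contains only one cycle, and $J$ is at distance more than $2r+1$ from $C$.
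Hence $C\cup J$ is $r$-separated, and so is $C'\cup J'$. The trees rooted in $J$ and in $J'$
are $(\eps/2)$-regular. So the extended map lies in $\Sys_{r,\eps}$.

In all three cases the domain grows by at most $R$ vertices. The system is therefore
extendable.
\end{proof}

\section{Comparison with previous results}\label{sec:comparison}

For constant $p$, Theorem~\ref{th:mean} extends the dense concentration
theorem~\cite[Theorem~5.2]{BZ} to all ratio-continuous connectives. For irrational powers of
$n$, Theorem~\ref{th:conc} does the same for the sparse theorem~\cite[Theorem~6.1]{BZ}, read as
a statement about convergence in probability. The sparse theorem is phrased in~\cite{BZ} with
expectations and $L_s$-convergence. The term~\eqref{eq:clique} belongs to their language and
shows that this form cannot hold. This is why we normalise by medians.

Benedikt and Zhukovskii remark that their argument also applies to $p=n^{-o(1)}$, and to
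$p=\Theta(n^{-\alpha})$ with irrational $\alpha$. The substantially new ranges here are the
rational exponents beyond the logarithmic threshold and, above all, $p=n^{-1+o(1)}$.

For their smaller classes of connectives, they also obtain error rates and asymptotics of the
form $(c+o(1))n^\gamma$. We do not improve these. The latter do not extend to $p=c/n$, where
the maximum degree is already of order $\ln n/\ln\ln n$.

\section{Discussion}\label{sec:discussion}

The statement that one would most like is that the concentration law and the FO zero-one law are
equivalent for \emph{every} $p$. One implication is trivial, and we have proved the other only for
non-resonant $p$. For $p=n^{-\alpha}$ with rational $\alpha\in(0,1)$, both laws fail
by~\cite{SS}, so the equivalence holds for all exact powers of $n$. What remains open is whether
some resonant $p$ obeys the zero-one law while some term fails to concentrate. The zero-one law is
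itself delicate in these windows~\cite{LS}. The closures of Section~\ref{sec:sparse} need no
longer have bounded size there, so a new argument would be required.

Our proofs do not identify the normalising sequences. For $np=O(\ln n)$, it would be interesting
to express them through a variational problem on trees. For maximum tree extension counts, this
would extend the formulas of~\cite{AGSW}.

\end{document}
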